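\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}

\title{\bf A note on the size of the common zero set of two
Laplace--Beltrami eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

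\begin{abstract}
Let $u,v$ be eigenfunctions with the same eigenvalue $\la>0$ on a closed
$d$-manifold $M$. Gichev proved that they have a common zero if
$H^1(M)=0$. We show that the common zeroes then have $(d-2)$-measure at
least $c\la^{-A}$, with $A=(d-2)/2$ for analytic metrics. On the round
spheres of dimension $d\geq5$ this measure can indeed decay as a power of
$\la$. On $S^2$ we prove Gichev's conjecture: two harmonics of degree $n$
have at least $2n$ common zeroes, counted with multiplicities. If
$H^1(M)\neq0$, then every conformal class contains a metric for which some
pair has no common zero.
\end{abstract}

\section{Introduction}
Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of
dimension $d\geq2$, not necessarily orientable, and $H^1(M)$ is its first
de Rham cohomology. For $\la>0$ and real functions $u$ we write
\[
E_\la=\{u:\ \De u+\la u=0\},\qquad N_u=u^{-1}(0).
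\]
The $s$-dimensional Hausdorff measure is denoted by $\frh^s$. Unless
otherwise stated, $c$ and $C$ are positive constants which depend only on
$M$ and its metric.

Gichev \cite{G1} proved that $N_u\cap N_v\neq\emptyset$ for all
$u,v\in E_\la$ if $H^1(M)=0$, and that the condition $H^1(M)=0$ is
necessary when $M$ is homogeneous. We make the first statement
quantitative and extend the second to all manifolds.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(1)] If $H^1(M)=0$, then for all $\la>0$ and $u,v\in E_\la$
\[
\frh^{d-2}(N_u\cap N_v)\geq c\la^{-A},
\]
where $A$ depends only on $d$. If $M$ and its metric are real analytic,
then one can take $A=(d-2)/2$.
\item[\rm(2)] If $H^1(M)\neq0$, then every conformal class on $M$
contains a metric which has two eigenfunctions with the same positive
eigenvalue and with disjoint nodal sets.
\end{itemize}
\end{theorem}

In (2) the metric has to be chosen, because a generic metric has only
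simple eigenvalues \cite{Uh}. The case where $u^2+v^2$ is constant is
studied in \cite{MR}. Part (1) gives the following form of
\cite[Corollary~2]{G1}.

\begin{corollary}\label{orbit}
Let $G$ be a compact connected semisimple Lie group of dimension $d$ with
a bi-invariant metric. Let $\sigma$ be a real representation of $G$ whose
matrix elements lie in $E_\la$, $\la>0$. For every vector $x$ and every
linear subspace $L$ of codimension $2$ in the representation space,
\[
\frh^{d-2}\{g\in G:\ \sigma(g)x\in L\}\geq c(G)\,\la^{1-d/2}.
\]
\end{corollary}

Given $u,v\in E_\la$, we use the notation
\[
f=u+iv,\qquad Z=N_u\cap N_v,\qquad J=u\nabla v-v\nabla u .
\]
The field $J$ is divergence free and equals $|f|^2\nabla\arg f$ outside
$Z$. A short proof of Gichev's theorem based on this fact is given in
\cite[Lemma~3.1]{LT}. We know of no earlier lower bound for
$\frh^{d-2}(Z)$ in this generality when $d\geq3$. Ours comes from the next
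lemma and a Bernstein inequality for $J$ (Lemma~\ref{bern}).

\begin{lemma}\label{flux}
Let $H^1(M)=0$, $u,v\in E_\la$ and $J\not\equiv0$. Then
\[
\frh^{d-2}(Z)\geq c\,\ell^{\,d-2},\quad\text{where}\quad
\ell=\min\Bigl\{1,\ \frac{\max|J|}{\max|\nabla J|}\Bigr\}.
\]
\end{lemma}

On the round sphere $S^2$ we can give the exact bound. Let $E_n(S^d)$ be
the space of real spherical harmonics of degree $n\geq1$ on $S^d$. It was
asked in \cite{G1} whether two elements of $E_n(S^2)$ can have fewer than
$2n$ common zeroes, with multiplicities. In \cite[Section~2]{G2} it is
conjectured that they cannot; there a point at which $u$ and $v$ vanish to
orders $k$ and $l$ is counted $kl$ times. The bound was known for
$n\leq2$, for zonal $u$, and more generally for regular $u$ with at least
$n$ nodal curves \cite{G1,G2}. The generic upper bound is $2n^2$ and the
mean number is $n(n+1)$ \cite{G2,AK}. The problem of a lower bound is
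raised again in \cite{AK}.

For an isolated zero $p$ of $f$, let $\ind_pf$ be the winding number of
$f$ along a small circle around $p$.

\begin{theorem}\label{sphere}
If $u,v\in E_n(S^2)$ and $Z$ is finite, then
\[
\sum_{p\in Z}|\ind_pf|\geq2n .
\]
If $u$ and $v$ vanish at $p$ to orders $k$ and $l$, then
$|\ind_pf|\leq\min\{k,l\}$. Thus the conjecture is true, even with the
weights $\min\{k,l\}$. In particular, if $du$ and $dv$ do not vanish
together at a point of $Z$, then there are at least $2n$ distinct common
zeroes.
\end{theorem}

Equality holds for $f=(x_1+ix_2)^n$. It also holds for the transversal
pair $u=L_n(x_0)$, $v=x_1L_n'(x_0)$, where $L_n$ is the Legendre
polynomial.

The proof of Theorem~\ref{sphere} combines known ideas. Common zeroes of
two orthogonal polynomials, real or not, are classical nodes for cubature
formulas \cite{St,My}; questions of reality of the nodes are considered in
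\cite{Gu}. Positivity on squares limits the number of non-real nodes, as
in Blekherman's work \cite[Lemma~4.2]{Bl} (see also \cite{BSSV}). Multiple
zeroes are handled by the Eisenbud--Levine--Khimshiashvili formula. We
know of no earlier proof of the conjecture.

Theorem~\ref{sphere} suggests the bound $\frh^{d-2}(Z)\geq c\sqrt\la$ for
transversal pairs in all dimensions, or at least a bound independent of
$\la$. The first is false for every $d\geq3$, and the second for every
$d\geq5$.

\begin{theorem}\label{small}
Let $d\geq3$. For every sufficiently large even $n$ there are
$u,v\in E_n(S^d)$ such that $du$ and $dv$ are independent at each point
of $Z$, and
\[
\frh^{d-2}(Z)\leq Cn^{2-d/2}(\log n)^{1+d/2}.
\]
The set $Z$ lies within distance $C\sqrt{(\log n)/n}$ of a great circle.
\end{theorem}

So a negative power of $\la$ is unavoidable in Theorem~\ref{main} for
$d\geq5$.\footnote{The parity of $n$ matters. For odd $n$, the set $Z$
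meets every great $2$-sphere by the Borsuk--Ulam theorem, and Crofton's
formula gives $\frh^{d-2}(Z)\geq\frh^{d-2}(S^{d-2})$.} We have not found
the optimal power. For analytic metrics and $d\geq5$, the best $A$ lies
between $(d-4)/4$ and $(d-2)/2$. We do not know whether a bound
independent of $\la$ holds for $d=3,4$, or whether Theorem~\ref{sphere}
has an analogue for other metrics on $S^2$.

\section{Proof of results}
The random vertices in the following proof play the role of the
projection centres in the Federer--Fleming deformation theorem \cite{FF}.

\begin{proof}[Proof of Lemma~\ref{flux}]
Let $S=\max|J|=|J(x_0)|$ and $h=\kappa\ell$, where $\kappa>0$ is a small
constant depending only on $M$. The flow $\vf_t$ of the field $hJ/S$
preserves volume and has speed at most $h$. The form
\[
\xi=|f|^{-2}(u\,dv-v\,du)
\]
is closed on $M\setminus Z$, and $\xi(J)\geq0$. Suppose that
$\frh^{d-2}(Z)\leq\ep h^{d-2}$. Then $Z$ is covered by balls of radii
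$s_m\leq h$ with
\begin{equation}\label{cover}
\sum_m(s_m/h)^{d-2}\leq C\ep .
\end{equation}
We shall obtain a contradiction if $\ep$ is less than a constant depending
only on $M$.

1) Embed $M$ isometrically in a Euclidean space, and let $\pi$ be the
nearest point projection onto $M$. For nearby points of $M$, denote by
$[p,q]$ and $[p,q,r]$ the images under $\pi$ of the straight segment and
triangle with these vertices. Set
\[
K(p,x)=\bigcup_{0\leq t\leq1}[p,\vf_tx].
\]
Take a maximal $h$-separated set $\{a_i\}$, put $B_i=B(a_i,h)$, and fix a
Borel partition of $M$ into sets $Q_i\subseteq B_i$. Write $i\sim j$ if
$B(a_i,3h)$ meets $B(a_j,3h)$. The balls $B(a_i,3h)$ are convex and cover
$M$, so their nerve has trivial first real cohomology.

Choose $p_i\in B_i$ independently and uniformly. Fix $i$, and let $x$ be
one more independent uniform point of $B_i$. We claim that each of the
surfaces
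\begin{equation}\label{surf}
[p_i,p_j,p_l],\qquad [p_i,p_j,\vf_1x],\qquad K(p_i,x)
\qquad(j\sim i,\ l\sim i)
\end{equation}
meets a given ball of radius $s\leq h$ with probability at most
$C(s/h)^{d-2}$.

Indeed, each surface is the image of a fixed plane triangle or square
under a $Ch$-Lipschitz map. If it meets the ball, then one of
$O((h/s)^2)$ fixed grid points is mapped into the concentric ball of
radius $2s$. The image of a grid point is the projection of a convex
combination of at most three independent points. Each of them has density
at most $Ch^{-d}$; for $\vf_tx$ this follows from the invariance of
volume. One of the weights is at least $1/3$. When the other points are
fixed, the image lies in the doubled ball only if the point with this
weight lies in a set of diameter at most $Cs$. This has probability at
most $C(s/h)^d$, and the claim follows.

Call $x\in Q_i$ {\it bad} if $Z$ meets $K(p_i,x)$ or one of the triangles
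$[p_i,p_j,\vf_1x]$, $j\sim i$. For a given ball of radius at most $h$,
only boundedly many choices of indices in (\ref{surf}) can give a surface
which meets it. By (\ref{cover}), the probability that some triangle
$[p_i,p_j,p_l]$ in (\ref{surf}) meets $Z$ is at most $C\ep$, and the
expected volume of the bad set is at most $C\ep h^d$. For small $\ep$ we
can therefore fix the points $p_i$ so that all these triangles miss $Z$
and
\begin{equation}\label{bad}
\vol\{\text{bad points}\}\leq C\ep h^d .
\end{equation}

2) By Stokes' formula, the numbers $\int_{[p_i,p_j]}\xi$, $i\sim j$, form
a cocycle on the nerve. Hence they are equal to $\theta_j-\theta_i$ for
some real $\theta_i$. For $x\in Q_i$ put
\[
\theta(x)=\theta_i+\int_{[p_i,x]}\xi
\]
if $[p_i,x]$ misses $Z$, and $\theta(x)=0$ otherwise. Let $x\in Q_i$ be a
point which is not bad, and let $\vf_1x\in Q_j$. Then $j\sim i$. Stokes'
formula on $[p_i,p_j,\vf_1x]$ and on $K(p_i,x)$ shows that
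$\theta(\vf_1x)-\theta(x)$ is the integral of $\xi$ along the trajectory
of $x$. Thus $\theta(\vf_1x)\geq\theta(x)$.

Put $T=\{x:\ \theta(x)>\theta(x_0)\}$. We have shown that every point of
$T\setminus\vf_1^{-1}T$ is bad. Since $T$ and $\vf_1^{-1}T$ have the same
volume, (\ref{bad}) gives
\begin{equation}\label{enter}
\vol(\vf_1^{-1}T\setminus T)=\vol(T\setminus\vf_1^{-1}T)\leq C\ep h^d .
\end{equation}

3) Take normal coordinates at $x_0$ in which $J(x_0)=Se_1$. By the
definition of $\ell$, we have $J/S=e_1+O(\kappa)$ on $B(x_0,4h)$. Since
$J=0$ on $Z$, this ball misses $Z$, and $\xi=d\Theta$ on it for a smooth
function $\Theta$. If $Q_i$ and $Q_j$ meet $B(x_0,h)$, then $i\sim j$ and
the segments used to define $\theta$ on $B(x_0,h)$ lie in $B(x_0,4h)$.
Hence $\theta_i-\Theta(p_i)=\theta_j-\Theta(p_j)$, and $\theta-\Theta$ is
constant on $B(x_0,h)$.

For small $\kappa$, the function $\Theta$ strictly increases in every
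direction which makes an angle at most $\pi/4$ with $e_1$. Also, $\vf_1$
maps the coordinate ball $B'=B(-\frac h2e_1,\frac h{10})$ into
$B(\frac h2e_1,\frac h5)$. Therefore
$\theta(x)<\theta(x_0)<\theta(\vf_1x)$ for all $x\in B'$. So the left-hand
side of (\ref{enter}) is at least $ch^d$, which is impossible for small
$\ep$.
\end{proof}

To estimate $\ell$ we use two results of Logunov and Malinnikova
\cite[Theorems 2.1 and 5.1]{LM}. Let $B_t\subset\bbR^D$ be the ball of
radius $t$ centred at $0$. Consider metrics on $B_4$ which lie in a fixed
small $C^3$-neighbourhood of the Euclidean one. For each $a>0$ there are
$C$ and $\gamma\in(0,1)$, depending only on $D$ and $a$, such that for
every harmonic function $w$ and every $E\subseteq B_2$
\begin{align}
\sup_{B_2}|w|&\leq
C\bigl(\sup_E|w|\bigr)^\gamma\bigl(\sup_{B_3}|w|\bigr)^{1-\gamma}
&&\text{if }\vol E\geq a,\label{P1}\\
\sup_{B_2}|\nabla w|&\leq
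C\bigl(\sup_E|\nabla w|\bigr)^\gamma
\bigl(\sup_{B_3}|\nabla w|\bigr)^{1-\gamma}
&&\text{if }\frh^{D-1}_\infty(E)\geq a.\label{P2}
\end{align}
Here $\frh^{D-1}_\infty$ is the Hausdorff content.

\begin{lemma}\label{three}
Let $U,V$ be harmonic on $B_4$ for such a metric. Put
\[
\Omega(y,z)=U(y)V(z)-V(y)U(z),\qquad m(t)=\sup_{y,z\in B_t}|\Omega(y,z)|.
\]
There are $C$ and $\alpha\in(0,1)$, depending only on $D$, such that
\[
m(1)\leq C\Bigl(\sup_{B_4}|U\,dV-V\,dU|\Bigr)^{\alpha}m(4)^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
We may assume that $m(1)=\Omega(y_0,z_0)>0$, where
$y_0,z_0\in\overline{B_1}$, and that $m(4)$ is finite. Replace $U,V$ by
$\Omega(\cdot,z_0)/m(1)$ and $\Omega(y_0,\cdot)/m(1)$. This divides both
$\Omega$ and $U\,dV-V\,dU$ by $m(1)$. Now
\[
U(y_0)=V(z_0)=1,\qquad U(z_0)=V(y_0)=0,\qquad |U|,|V|\leq L:=m(4),
\]
and $L\geq m(1)=1$. The first and second derivatives of $U$ are at most
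$CL$ on $B_3$. Let $\ep=\sup_{B_4}|U\,dV-V\,dU|$. The letter $\La$ will
stand for expressions $CL^C$ with $C=C(D)$, which may grow from line to
line. It is enough to prove that $1\leq\ep^\beta\La$ for some
$\beta=\beta(D)>0$, and we may assume $\ep\leq1$.

Fix a small $a=a(D)$. Since $\sup_{B_2}|\nabla U|\geq1/2$, by (\ref{P2})
we can choose $\eta=1/\La$ so that the set
$E=\{x\in B_2:\ |\nabla U(x)|\leq\eta\}$ has $\frh^{D-1}_\infty(E)<a$. A
segment with independent uniform endpoints in $B_2$ meets a ball of radius
$s$ with probability at most $Cs^{D-1}$. So it misses $E$ with probability
at least $1/2$. Hence there are $y\in B_2$ and $F\subseteq B_2$, with
$\vol F\geq\frac12\vol B_2$, such that the segment from $y$ to any
$z\in F$ misses $E$.

Put $\rho=\eta/(CL)$ with $C$ large, and let $x\in B_2\setminus E$. On
$B(x,\rho)$ we have $|\nabla U-\nabla U(x)|\leq\eta/10$. Moving from $x$
by $\rho/2$ in one of the directions $\pm\nabla U(x)$, we find a ball
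$B'_x\subset B(x,\rho)$ of radius $\rho/4$ on which $|U|\geq\eta\rho/8$.
On this ball $|d(V/U)|\leq\ep\La$. So there is a number $c_x$ with
$|c_x|\leq\La$ and $|V-c_xU|\leq\ep\La$ on $B'_x$. Applying (\ref{P1}) at
the scale $\rho$, we get
\begin{equation}\label{local}
|V-c_xU|\leq\ep^\gamma\La\quad\text{on }B(x,2\rho).
\end{equation}
If $x,x'\in B_2\setminus E$ and $|x-x'|\leq\rho$, then
$B'_{x'}\subset B(x,2\rho)$, and therefore
$|c_x-c_{x'}|\leq\ep^\gamma\La$. We pass from $y$ to $z\in F$ along the
segment in at most $C/\rho$ such steps and obtain
$|c_y-c_z|\leq\ep^\gamma\La$. Together with (\ref{local}) this gives
$|V-c_yU|\leq\ep^\gamma\La$ on $F$. One more application of (\ref{P1})
yields
\[
1=|V(z_0)-c_yU(z_0)|\leq\ep^\beta\La .\qedhere
\]
\end{proof}

\begin{lemma}\label{bern}
If $u,v\in E_\la$ are linearly independent, then $J\not\equiv0$ and
\[
\max|\nabla J|\leq C\la^{b}\max|J|,
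\]
where $b>0$ depends only on $d$. For a real analytic metric one can take
$b=1/2$.
\end{lemma}

\begin{proof}
A change of basis in the span of $u,v$ multiplies $J$ by a nonzero
constant, so we may take $u,v$ orthonormal in $L^2(M)$. Put $k=\sqrt\la$
and $S=\max|J|$; note that $k\geq c$. As usual, we pass to the harmonic
functions $U=e^{kt}u$, $V=e^{kt}v$ on $M\times\bbR$. They are bounded by
$e^{Ck}$ for $|t|\leq1$, and $U\nabla V-V\nabla U=e^{2kt}J$.

Fix $x\in M$ and define $m(r)$ as in Lemma~\ref{three}, using the ball of
radius $r$ centred at $(x,0)$. There is $r_0\in(0,1/4)$, depending only on
$M$, such that for $r\leq r_0$ that lemma applies in rescaled normal
coordinates. It gives
\begin{equation}\label{iter}
m(r)\leq C\bigl(e^{8kr}S\bigr)^{\alpha}m(4r)^{1-\alpha},
\qquad\alpha=\alpha(d).
\end{equation}

By the doubling estimate of Donnelly and Fefferman \cite{DF}, every
$w\in E_\la$ satisfies $\sup_{B(x,r_0)}|w|\geq e^{-Ck}\|w\|_{L^2}$. Choose
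$y\in B(x,r_0)$ with $|u(y)|\geq e^{-Ck}$ and apply the same estimate to
$w=u(y)v-v(y)u$. We obtain $m(r_0)\geq e^{-Ck}$. Now (\ref{iter}) with
$r=r_0$ shows that
\begin{equation}\label{lower}
S\geq e^{-Ck}.
\end{equation}

Let $r_j=4^{-j}\min\{r_0,1/k\}$ and $\mu_j=m(r_j)/S$ for $j\geq1$. By
(\ref{lower}) and (\ref{iter}), $\mu_1\leq e^{Ck}$ and
$\mu_{j+1}\leq C\mu_j^{1-\alpha}$. Hence
\[
\mu_j\leq C\exp\bigl(Ck(1-\alpha)^{j-1}\bigr).
\]
For $j=1+\lceil\alpha^{-1}\log(2+k)\rceil$ we get $\mu_j\leq C$ and
$r_j\geq ck^{-1-2/\alpha}$. The function $\Omega(y,z)$ is harmonic in each
variable, and $U\nabla V-V\nabla U$ is the restriction of $\nabla_z\Omega$
to the diagonal. Interior estimates give
\[
|\nabla J(x)|\leq Cr_j^{-2}m(r_j)\leq Ck^{2+4/\alpha}S .
\]
This proves the first assertion.

Let the metric be analytic. In the charts of a fixed finite analytic
atlas, $u$ and $v$ extend holomorphically to complex neighbourhoods
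independent of $\la$, and the extensions are bounded by $e^{Ck}$
\cite{DF}. Restrict a component of $J$ to a coordinate line through $x$.
We get a function $g$ which is holomorphic in a disc $|z|<r_*$ of fixed
radius. It satisfies $|g|\leq CS$ on the real diameter and, by
(\ref{lower}), $|g|\leq Se^{Ck}$ in the disc. The two constants theorem,
applied in each half-disc, gives $|g(z)|\leq CSe^{Ck|\Im z|}$ for
$|z|\leq r_*/2$. Cauchy's inequality on the circle $|z|=c/k$ now yields
$|g'(0)|\leq CkS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1) If $u,v$ are linearly dependent, then $Z$ is either $M$ or the nodal
set of a function which changes sign. In both cases $\frh^{d-1}(Z)>0$, so
$\frh^{d-2}(Z)=\infty$. Otherwise $\ell\geq c\la^{-b}$ by
Lemma~\ref{bern}, and Lemma~\ref{flux} gives the assertion with
$A=b(d-2)$.

2) Let $g$ be any metric on $M$. Since $H^1(M)\neq0$, there is a nonzero
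harmonic $1$-form with periods in $2\pi\bbZ$. It equals $d\theta$ for some
$\theta:M\to\bbR/2\pi\bbZ$. It is enough to find a nowhere vanishing
complex eigenfunction with eigenvalue $1$ for a metric conformal to $g$.

Let $d\geq3$. Put $q=|d\theta|^2$, so that
$\De e^{i\theta}=-qe^{i\theta}$, and consider the equation
\[
\De\phi+q\phi=\phi^{(d+2)/(d-2)}.
\]
Since $\int q>0$, the largest eigenvalue of $\De+q$ is positive. A small
multiple of its positive eigenfunction is a subsolution, and a large
constant is a supersolution. Hence there is a smooth solution $\phi>0$.
Let $\tilde\De$ be the Laplacian of the metric $\phi^{4/(d-2)}g$ and let
$f=e^{i\theta}/\phi$. Then
\[
\tilde\De f=\phi^{-2d/(d-2)}\dv(\phi^2\nabla f)
=\phi^{-2d/(d-2)}\bigl(\phi\De e^{i\theta}-e^{i\theta}\De\phi\bigr)=-f .
\]

Let $d=2$. Take a closed ball $B$ on which $d\theta\neq0$, and a smooth
function $\psi$ with $\De\psi=-1$ outside $B$. For small $\ep>0$ put
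$r=1+\ep\psi$ and solve the equation
$\dv(r^2\nabla(\theta+\chi_\ep))=0$ for a real function $\chi_\ep$ on $M$.
By the Schauder estimates, $d\chi_\ep\to0$ uniformly as $\ep\to0$. The
function $f=re^{i(\theta+\chi_\ep)}$ satisfies
\[
\De f=-qf,\qquad q=|d\theta+d\chi_\ep|^2-\ep\,\De\psi/r .
\]
For small $\ep$, the function $q$ is positive both on $B$ and outside $B$.
The Laplacian of the metric $qg$ is $q^{-1}\De$, so $f$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{orbit}]
The metric is analytic and $H^1(G)=0$. Apply Theorem~\ref{main} to the two
matrix elements $g\mapsto l_j(\sigma(g)x)$, where $l_1,l_2$ are linear
forms defining $L$.
\end{proof}

We now turn to $S^2$. Let $F:(\bbR^2,0)\to(\bbR^2,0)$ be an analytic germ
whose local algebra $Q=\bbR[[x,y]]/(F_1,F_2)$ has finite dimension. The
Eisenbud--Levine--Khimshiashvili theorem \cite{EL,Kh} states that the
class of the Jacobian of $F$ is nonzero in $Q$, and that for every linear
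functional $I$ on $Q$ which is positive on this class, the quadratic form
$a\mapsto I(a^2)$ is nondegenerate and has signature $\ind_0F$.

Denote by $\iota_+$ the positive index of a quadratic form, that is, the
largest dimension of a subspace on which it is positive definite. The
functionals which do not vanish on the Jacobian are dense, and $\iota_+$
cannot decrease under a small perturbation. Hence, for {\it every} linear
functional $I$ on $Q$,
\begin{equation}\label{elk}
\iota_+\bigl(a\mapsto I(a^2)\bigr)\leq\tfrac12\bigl(\dim Q+|\ind_0F|\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Let $\cP_j$ be the space of real forms of degree $j$ in $x_0,x_1,x_2$. We
regard $u,v$ as elements of $\cP_n$. They are nonzero because $Z$ is
finite, and they are orthogonal in $L^2(S^2)$ to all polynomials of degree
less than $n$.

The forms $u,v$ are coprime. Otherwise they have a real common factor $w$
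of positive degree; let $u=wu_1$. Since $w$ has finitely many zeroes on
$S^2$, it does not change sign there. Then $\int uu_1=\int wu_1^2\neq0$,
which contradicts the orthogonality.

After a rotation we may assume that $u$ and $v$ have no common complex
projective zero on the line $x_0=0$. By the B\'ezout theorem, the algebra
\[
R=\bbR[x_1,x_2]\big/\bigl(u(1,x_1,x_2),\,v(1,x_1,x_2)\bigr)
\]
has dimension $n^2$. For a form $p$, let $\bar p$ be the class of
$p(1,x_1,x_2)$ in $R$.

Suppose that $p\in\cP_{2n-2}$ and $\bar p=0$. Then $x_0^sp=au+bv$ for some
$s\geq0$ and some forms $a,b$. The restrictions of $u$ and $v$ to $x_0=0$
are coprime. So, if $s>0$, there is a form $e$ such that $a-ev$ and $b+eu$
are divisible by $x_0$, and we can lower $s$. Thus
$p\in u\cP_{n-2}+v\cP_{n-2}$, and $\int_{S^2}p=0$. It follows that there
is a linear functional $I$ on $R$ with
\[
I(\bar p)=\int_{S^2}p\qquad\text{for all }p\in\cP_{2n-2}.
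\]
Consider the quadratic form $q(a)=I(a^2)$ on $R$. For nonzero
$p\in\cP_{n-1}$ we have $q(\bar p)=\int p^2>0$. Therefore
\begin{equation}\label{posit}
\iota_+(q)\geq\dim\cP_{n-1}=\tfrac12n(n+1).
\end{equation}

The algebra $R$ is a direct product of local algebras, one for each real
projective common zero and one for each pair of conjugate non-real zeroes.
The factors are orthogonal with respect to $q$. A factor of the second
kind is an algebra over $\bbC$, and $q(ia)=-q(a)$ on it. So the positive
index on this factor is at most half of its real dimension. To a factor of
the first kind we apply (\ref{elk}). Each real projective zero corresponds
to two antipodal points of $Z$, and at both of them the index of $f$
agrees, up to sign, with the index in the affine chart. Summing over the
factors, we get
\[
\iota_+(q)\leq\frac{n^2}2+\frac14\sum_{p\in Z}|\ind_pf| .
\]
Comparison with (\ref{posit}) proves the main inequality.

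If $u$ vanishes to order $k$ at $p$, then its leading Taylor term is a
harmonic polynomial of degree $k$ in two variables. So $u$ has exactly
$2k$ zeroes on a small circle around $p$. A loop in $\bbC\setminus\{0\}$
with winding number $j$ meets the imaginary axis at least $2|j|$ times.
Hence $|\ind_pf|\leq k$, and the same argument applies to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Write the points of $S^d$ as $x=(\cos\vt,\om\sin\vt)$ with
$\om\in S^{d-1}$, and put $\tau=\om_1$. Then
\[
\De=\sin^{1-d}\vt\;\partial_\vt\sin^{d-1}\vt\;\partial_\vt
+\sin^{-2}\vt\;\De_\om .
\]
Consider the harmonic $w=\Re(x_0+ix_1)^n$, that is,
\[
w(\vt,\tau)=\tfrac12\bigl((\cos\vt+i\tau\sin\vt)^n
+(\cos\vt-i\tau\sin\vt)^n\bigr).
\]
Let $u=u(\vt)$ be its mean over $\om$. This is the zonal harmonic with
$u(0)=1$; clearly $|u|\leq1$ and $|u'|\leq n$. The operator $\De_\om$ acts
on $E_n(S^d)$, is symmetric, and has kernel $\bbR u$. Since $u-w\perp u$,
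there is a unique $v\in E_n(S^d)$ with
\[
v\perp u,\qquad\De_\om v=u-w .
\]
By uniqueness $v$ has all the symmetries of $w$. It depends only on
$(\vt,\tau)$, and it is even in $x_0$ and in $x_1$.

1) Let $\vt_1<\dots<\vt_{n/2}$ be the zeroes of $u$ in $(0,\pi/2)$ and let
$s_j=\sin\vt_j$. The set $N_u$ consists of the spheres $\vt=\vt_j$ and
their mirror images. We need three estimates for $u$.

First, $|u(\pi/2)|$ is the mean of $\om_1^n$, so it is at least
$cn^{-(d-1)/2}$. Since $|u'|\leq n$, we have $|u|\geq|u(\pi/2)|/2$ within
distance $|u(\pi/2)|/(2n)$ of $\pi/2$. Hence, for large $n$ and all $j$,
\begin{equation}\label{mass}
\int_{\vt_j}^{\pi/2}u^2\sin^{d-3}\vt\,d\vt\geq cn^{-(3d-1)/2}\geq4n^{-2d}.
\end{equation}
Second, put $\nu=(d-1)/2\geq1$. The function $y=u\sin^\nu\vt$ satisfies
\[
y''+\bigl((n+\nu)^2-\nu(\nu-1)\sin^{-2}\vt\bigr)y=0 .
\]
By Sturm's theorem, $\vt_{j+1}-\vt_j\geq\pi/(n+\nu)$. Also $u\geq1/2$ on
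$[0,\frac1{2n}]$. Therefore
\begin{equation}\label{space}
s_j\geq cj/n .
\end{equation}
Third, put $P=u'\sin^{d-1}\vt$ and $\la=n(n+d-1)$. The function
$P^2+\la u^2\sin^{2d-2}\vt$ has derivative
$\la u^2(\sin^{2d-2}\vt)'\geq0$ on $(0,\pi/2)$. Comparing its values at
$\frac1{2n}$ and at $\vt_j$, we get
\begin{equation}\label{slope}
|P(\vt_j)|\geq n^{-C}.
\end{equation}

2) The Wronskian $W=(u\,\partial_\vt v-vu')\sin^{d-1}\vt$ vanishes at
$\vt=0$ and, by symmetry, at $\vt=\pi/2$. Since $u$ and $v$ have the same
eigenvalue,
\[
\partial_\vt W=-u\,\De_\om v\,\sin^{d-3}\vt=-u(u-w)\sin^{d-3}\vt .
\]
Put $g_j(\tau)=W(\vt_j,\tau)=-P(\vt_j)\,v(\vt_j,\tau)$. Then
\begin{equation}\label{two}
g_j(\tau)=\int_{\vt_j}^{\pi/2}u(u-w)\sin^{d-3}\vt\,d\vt
=-\int_0^{\vt_j}u(u-w)\sin^{d-3}\vt\,d\vt .
\end{equation}
Thus $g_j$ is an even polynomial of degree at most $n$, and (\ref{two})
holds for all complex $\tau$. The part of $Z$ in $\{\vt=\vt_j\}$ is a
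union of $(d-2)$-spheres, one for each root $\tau\in[-1,1]$ of $g_j$. The
radius of this sphere is $s_j\sqrt{1-\tau^2}$.

Let $\de^2=4d(\log n)/n$. If $\tau\in[-1,1]$ and
$s_j\sqrt{1-\tau^2}\geq\de$, then for $\vt_j\leq\vt\leq\pi/2$
\[
|w(\vt,\tau)|\leq\bigl(1-(1-\tau^2)\sin^2\vt\bigr)^{n/2}
\leq e^{-n\de^2/2}=n^{-2d}.
\]
The first integral in (\ref{two}) and (\ref{mass}) now give
\begin{equation}\label{far}
g_j(\tau)\geq n^{-2d}\qquad\text{if }s_j\sqrt{1-\tau^2}\geq\de .
\end{equation}
So all the spheres in $Z$ have radii less than $\de$, and $Z$ lies within
distance $C\de$ of the circle $x_2=\dots=x_d=0$.

3) Let $n_j$ be the number of roots of $g_j$ in $[-1,1]$, with
multiplicities. If $\tau_0\in[-1,1]$, $|\tau-\tau_0|\leq r$ and
$0\leq\vt\leq\vt_j$, then $|\cos\vt\pm i\tau\sin\vt|\leq1+rs_j$. So the
second integral in (\ref{two}) gives $|g_j(\tau)|\leq\pi e^{nrs_j}$. If
moreover $|g_j(\tau_0)|\geq n^{-C}$, then by Jensen's formula the number
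of roots of $g_j$ in the disc $|\tau-\tau_0|\leq r/2$ is at most
\begin{equation}\label{jensen}
C(nrs_j+\log n).
\end{equation}

If $s_j\geq\de$, take $\tau_0=(1-\de^2/s_j^2)^{1/2}$ and $r=2\de^2/s_j^2$.
By (\ref{far}), $g_j(\tau_0)\geq n^{-2d}$ and all roots in $[0,1]$ lie in
the disc. Since $g_j$ is even, (\ref{jensen}) gives
$n_j\leq C(\log n)/s_j$.

Let $s_j<\de$. On functions of $\tau$ we have
$\De_\om=(1-\tau^2)\partial_\tau^2-(d-1)\tau\partial_\tau$. As
$u(\vt_j)=0$, the equation for $v$ gives $g_j''(0)=P(\vt_j)\cos^n\vt_j$.
Here $\cos^n\vt_j\geq e^{-n\de^2}=n^{-4d}$, so $|g_j''(0)|\geq n^{-C}$ by
(\ref{slope}). By Markov's inequality, $|g_j(\tau_0)|\geq n^{-C}$ for some
$\tau_0\in[-1,1]$. Taking $r=4$ in (\ref{jensen}), we get
$n_j\leq Cn\de$.

By (\ref{space}), the second case occurs for at most $Cn\de$ values of
$j$, and
\[
\sum_jn_j\leq Cn^2\de^2+C\log n\sum_{j\leq n/2}\frac nj\leq Cn\log^2n .
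\]
Consequently,
\[
\frh^{d-2}(Z)\leq Cn(\log n)^2\de^{d-2}\leq Cn^{2-d/2}(\log n)^{1+d/2}.
\]

4) It remains to make the intersection transversal. Replace $v$ by
$v_\ep=v+\Re(\ep(x_0+ix_1)^n)$, where $\ep\in\bbC$. On $N_u$ we have
$du\neq0$ and $x_0\neq0$. By the parametric Sard theorem, zero is a
regular value of $v_\ep|_{N_u}$ for almost all $\ep$. On each component of
$N_u$, the function $v_\ep$ is a polynomial in $\tau$ which tends to a
nonzero multiple of some $g_j$ as $\ep\to0$. By Hurwitz's theorem, for
small $\ep$ it has at most $n_j$ roots in $[-1,1]$, and they are close to
the roots of $g_j$ in that interval. So the bounds for the number and the
radii of the spheres remain valid for the pair $u,v_\ep$.
\end{proof}

\end{document}
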